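# A short proof of the logarithmic epiperimetric inequality for the obstacle problem, with the optimal exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the logarithmic epiperimetric inequality of Colombo, Spolaor and Velichkov. No competitor is constructed. We take the minimizer, average its Euler–Lagrange equation along rays, test the result against the boundary datum, and apply the Sobolev inequality. The proof does not need the datum to be close to a blow-up. In dimension $d\ge4$ it lowers the exponent from $\frac{d-1}{d+3}$ to $\frac{d-3}{d+1}$, which we show is optimal.

## 1. Introduction

Let $d\ge2$, let $B$ be the unit ball of $\mathbb R^d$, and let $S=\partial B$. The Weiss energy of $u\in H^1(B)$ is
$$W(u)=\int_B\big(|\nabla u|^2+u_+\big)-2\int_S u^2 .$$
The blow-ups at singular points of the obstacle problem form the set
$$\mathcal K=\{x\mapsto x\cdot Ax:\ A=A^T\ge0,\ \operatorname{tr}A=\tfrac14\},$$
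on which $W$ takes a constant value $\Theta$. Given $c\in H^1(S)$, we write $z(r\theta)=r^2c(\theta)$ for its $2$-homogeneous extension. The main theorem of [1] is the following.

**Theorem A** (Colombo–Spolaor–Velichkov [1, Theorem 1]). *Let $\gamma=0$ if $d=2$, and $\gamma=\frac{d-1}{d+3}$ if $d\ge3$. There are dimensional constants $\delta,\varepsilon>0$ with the following property. If $c\in H^1(S)$ is nonnegative, $\operatorname{dist}_{L^2(S)}(c,\mathcal K)\le\delta$ and $0\le W(z)-\Theta\le1$, then there is a nonnegative $h\in H^1(B)$ with $h=c$ on $S$ and*
$$W(h)\le W(z)-\varepsilon\big(W(z)-\Theta\big)^{1+\gamma}.\tag{1}$$

### Previous proofs

Weiss [7] introduced epiperimetric inequalities for the obstacle problem. His compactness argument covers the regular points and, in the plane, the singular points. The proofs of (1) in all dimensions that I know of all construct a competitor.

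* The original proof [1] splits $c$ into a half-space profile, a quadratic form and higher modes. It corrects the quadratic form to make it nonnegative, and extends the remainder with a homogeneity that depends on $c$.
* A second proof by the same authors [2] gives the same exponent. It combines a constrained Łojasiewicz inequality with a parabolic variational inequality on $S$.
* Spolaor and Velichkov [5] give three proofs, for some dimensional $\gamma<1$. Their direct proof is the simplest one I know. It splits $c$ into its projection on $\mathcal K$ and three groups of modes, and adds a corrector that restores positivity. It then bounds the corrector by the higher modes through a pointwise argument, and chooses a homogeneity depending on $c$.

The anomalous singular points of Figalli and Serra [3] show that $\gamma=0$ is impossible for $d\ge3$.

### What is new

**Theorem 1.** *Let $\gamma\in[0,1]$. Assume $\gamma>0$ if $d=3$, and $\gamma\ge\frac{d-3}{d+1}$ if $d\ge4$. There is $\varepsilon=\varepsilon(d,\gamma)>0$ such that, for every nonnegative $c\in H^1(S)$ with $0\le W(z)-\Theta\le1$, the minimizer $h$ of $W$ among functions equal to $c$ on $S$ is nonnegative and satisfies (1).*

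The exponents of Theorem A are allowed here, so Theorem 1 contains Theorem A in every dimension. It also removes the closeness hypothesis, and it improves the exponent for all $d\ge3$.

The main contribution is the proof, in Section 3. It has no corrector, no positivity check for a competitor, no flow, no parameter to tune and no separate case for $d=2$. It uses only the three standard facts of Section 2, and no regularity theory for the obstacle problem. The key point is that the hypothesis $W(z)\ge\Theta$ alone bounds the size of the contact set of $h$ in terms of $W(z)-W(h)$.

Section 4, which is not needed for Theorem 1, shows that the range of $\gamma$ is optimal and finds the sharp form of the inequality for $d=3$.

### Related ideas

The use of near-minimality of $z$ to obtain an approximate equation goes back to [7]. The link with Łojasiewicz inequalities, of which (4) below is the elementary quadratic case, is developed in [2].

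For the *thin* obstacle problem, Savin and Yu [4, Remark 4.1] sketch a log-epiperimetric inequality in which the competitor is also the solution. Their estimates correspond to the same exponent $\frac{d-3}{d+1}$, and they too bound the mass of a contact measure by testing an equation on the sphere. Their method relies on an auxiliary boundary-layer problem and on compactness, neither of which is used here.

## 2. Notation and three standard facts

We use the norm $\|\psi\|_{H^1}^2=\int_S(|\nabla\psi|^2+\psi^2)$ on $H^1(S)$, and write $H^{-1}$ for the dual space. Define $L=-\Delta_S-2d:H^1(S)\to H^{-1}$ by
$$\langle Lw,\psi\rangle=\int_S\big(\nabla w\cdot\nabla\psi-2d\,w\psi\big).$$

For $c\ge0$ put
$$w=c-\frac1{4d},\qquad E=W(z)-\Theta .$$
In polar coordinates,
$$(d+2)\,W(z)=\int_S\big(|\nabla c|^2-2d\,c^2+c\big)=\langle Lw,w\rangle+\frac{|S|}{8d}.$$
If $c=Q\in\mathcal K$, then $w$ is the trace of the harmonic quadratic form $Q-\frac{|x|^2}{4d}$, so $Lw=0$. Hence $(d+2)\Theta=\frac{|S|}{8d}$, and for every $c\ge0$,
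$$(d+2)\,E=\langle Lw,w\rangle.\tag{2}$$

**(a) The Euler–Lagrange equation.** The strictly convex functional $\int_B(|\nabla u|^2+u_+)$ has a unique minimizer $h$ on $z+H^1_0(B)$. It is nonnegative, since $h_+$ does at least as well. There is a function $\mu$ with $0\le\mu\le\frac12\mathbf 1_{\{h=0\}}$ such that
$$\int_B\Big(\nabla h\cdot\nabla\varphi+\frac\varphi2\Big)=\int_B\mu\varphi\qquad\text{for all }\varphi\in H^1_0(B).\tag{3}$$

To see this, compare $h$ with $h\pm t\varphi$ and let $t\downarrow0$. This shows that the left side of (3) lies between $-\frac12\int_{\{h=0\}}\varphi_-$ and $\frac12\int_{\{h=0\}}\varphi_+$. The duality $(L^1)^*=L^\infty$ then provides $\mu$.

**(b) $L$ is invertible modulo its kernel.** For every $w\in H^1(S)$, with $C=C(d)$,
$$\langle Lw,w\rangle\le C\|Lw\|_{H^{-1}}^2,\tag{4}$$
$$\|w\|_{H^1}\le C\big(\|Lw\|_{H^{-1}}+\|w\|_{L^1}\big).\tag{5}$$

Indeed, let $w_0$ be the orthogonal projection of $w$ on $\ker L$. The eigenvalues $\lambda_j$ of $-\Delta_S$ tend to infinity, so $1+\lambda_j\le C|\lambda_j-2d|$ whenever $\lambda_j\ne2d$. Therefore $\|w-w_0\|_{H^1}\le C\|Lw\|_{H^{-1}}$. Now (4) follows from $\langle Lw,w\rangle=\langle Lw,w-w_0\rangle$. For (5), note that $\|w_0\|_{H^1}\le C\|w\|_{L^1}$, because $\ker L$ is spanned by finitely many smooth functions.

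**(c) The Sobolev inequality.** Since $\dim S=d-1$, the condition on $\gamma$ in Theorem 1 says exactly that $H^1(S)$ embeds in $L^{1+1/\gamma}(S)$, read as $L^\infty(S)$ when $\gamma=0$. By duality,
$$\|m\|_{H^{-1}}\le K_\gamma\|m\|_{L^{1+\gamma}(S)}\qquad\text{for all }m\in L^{1+\gamma}(S),\tag{6}$$
where $K_\gamma$ is the norm of the embedding.

## 3. Proof of Theorem 1

Let $D=W(z)-W(h)\ge0$. We must show that $D\ge\varepsilon E^{1+\gamma}$. Since $E\le1$, we may assume $D\le1$. Below, $C$ depends only on $d$.

**Step 1. Average the equation along rays.** Expand $D$ around $h$, and use (3) with $\varphi=z-h$ together with $\mu h=0$. This gives
$$D=\int_B|\nabla(z-h)|^2+2\int_B\mu z .\tag{7}$$
Let $\eta(r)=(d+2)(d+3)\,r^2(1-r)$, so that $\int_0^1\eta\,r^{d-1}dr=1$ and $\int_0^1\eta'\,r^d\,dr=-d$. Define
$$m(\theta)=\int_0^1\mu(r\theta)\,\eta(r)\,r^{d-1}\,dr .$$
Since $\eta\le Cr^2$, (7) yields
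$$0\le m\le\frac12,\qquad \int_S mc\le C\int_B\mu z\le CD.\tag{8}$$

Given $\psi\in H^1(S)$, put $\varphi(r\theta)=\eta(r)\psi(\theta)$. Then $\varphi\in H^1_0(B)$, $\|\nabla\varphi\|_{L^2(B)}\le C\|\psi\|_{H^1}$, and
$$\int_B\Big(\nabla z\cdot\nabla\varphi+\frac\varphi2\Big)=\int_0^1\!\!\int_S\Big(2r\eta'\,c\psi+\eta\,\nabla c\cdot\nabla\psi+\frac{\eta\psi}2\Big)r^{d-1}\,d\theta\,dr=\langle Lw,\psi\rangle .$$
Subtracting (3), we get $\langle Lw-m,\psi\rangle=\int_B\nabla(z-h)\cdot\nabla\varphi$. By (7),
$$\|Lw-m\|_{H^{-1}}\le C\sqrt D.\tag{9}$$

**Step 2. Test against $w$.** We first check that $\|w\|_{H^1}\le C$. By (8) and (9), $\|Lw\|_{H^{-1}}\le C$. In particular $\int_Sw=-\frac1{2d}\langle Lw,1\rangle\le C$. Since $w\ge-\frac1{4d}$, this bounds $\|w\|_{L^1}$, and (5) bounds $\|w\|_{H^1}$.

Now use $c-w=\frac1{4d}$ and (2), followed by (8), (9) and $E\ge0$:
$$\frac1{4d}\int_Sm=\int_Smc+\langle Lw-m,w\rangle-(d+2)E\le C\sqrt D.\tag{10}$$

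**Step 3. Apply the Sobolev inequality.** Since $0\le m\le1$, (10) gives $\int_Sm^{1+\gamma}\le C\sqrt D$. By (2), (4), (9) and (6),
$$E\le C\|Lw\|_{H^{-1}}^2\le CD+CK_\gamma^2\,\|m\|_{L^{1+\gamma}}^2\le C\,(1+K_\gamma^2)\,D^{\frac1{1+\gamma}}.\tag{11}$$
This is (1). Theorem 1, and with it Theorem A, is proved. ∎

## 4. Optimality

We keep the notation $E=W(z)-\Theta$ and $D=W(z)-W(h)$. Since $h$ is the minimizer, $D$ is the largest gain that any competitor can achieve.

In dimension three, (11) gives slightly more than Theorem 1.

**Corollary 2.** *Let $d=3$. There is $\varepsilon>0$ such that $D\ge\varepsilon E/\log(e/E)$ for every nonnegative $c\in H^1(S)$ with $0<E\le1$.*

*Proof.* We may assume $D\le1$. On the two-dimensional sphere, Trudinger's inequality [6] gives $\|\psi\|_{L^p}\le C\sqrt p\,\|\psi\|_{H^1}$ for $2\le p<\infty$. Thus $K_\gamma^2\le C/\gamma$, and (11) gives $D\ge(\gamma E/C)^{1+\gamma}$ for all $\gamma\in(0,1]$. Take $\gamma=1/\log(e/E)$, and note that $\gamma^\gamma\ge e^{-1}$ and $E^\gamma\ge e^{-1}$. ∎

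Neither the range of $\gamma$ in Theorem 1 nor the logarithm in Corollary 2 can be improved, even for data close to $\mathcal K$. The data below vanish on two small caps, as in [1, Example 1]. That example shows a limitation of the method of [1], whereas here we bound the gain of every competitor.

**Proposition 3.** *Let $d\ge3$ and $Q=\frac{x_1^2+\dots+x_{d-1}^2}{4(d-1)}\in\mathcal K$. For small $\rho>0$ there are nonnegative functions $c_\rho$, converging to $Q$ in $C^1(S)$ as $\rho\to0$, for which $E>0$, $E\to0$ and*
$$D\le C\,E^{1+\frac{d-3}{d+1}}\quad\text{if }d\ge4,\qquad\quad D\le \frac{C\,E}{\log(e/E)}\quad\text{if }d=3.$$

*Proof.* **Construction.** Let $t$ be the geodesic distance from $e_d$ on $S$, and let $P=\cos^2t-\frac1d$. Then $LP=0$ and $Q=\frac1{4d}-\frac P{4(d-1)}$ on $S$. Let $U$ be the union of the caps of radius $\rho$ centered at $\pm e_d$. Put
$$f=\tfrac12\mathbf 1_U-\sigma P\,\mathbf 1_{S\setminus U},$$
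where $\sigma$ is chosen so that $\int_SfP=0$. Then $0<\sigma\le C\rho^{d-1}$ and $\|f\|_{L^1}\le C\rho^{d-1}$.

The kernel of $L$ consists of the harmonic quadratic forms. Averaging such a form over the rotations fixing $e_d$ gives a multiple of $P$, so $f\perp\ker L$. Let $g\perp\ker L$ solve $Lg=f$. By uniqueness, $g$ depends only on $|x_d|$. By the $W^{2,d}$ estimate, $\|g\|_{C^1}\le C\|f\|_{L^d}\to0$. Define
$$c=c_\rho=Q+g-\frac{g(e_d)}{P(e_d)}\,P .$$
Then $c\to Q$ in $C^1(S)$, $c(\pm e_d)=0$, $Lw=f$ and $Lc=f-\frac12$.

**Sign of $c$.** Let $t_0$ be the first zero of $P$. On $(0,t_0)$, the equations for $c$ and $P$ give
$$\Big(\sin^{d-2}t\;P^2\,(c/P)'\Big)'=\sin^{d-2}t\;P\,\big(\tfrac12+\sigma P\big)\,\mathbf 1_{\{t>\rho\}} .$$
Integrating from $t=0$, we see that $c/P$ vanishes on $[0,\rho]$ and is nondecreasing on $[0,t_0)$. By symmetry, $c=0$ on $U$ and $c\ge0$ on $\{P>0\}$. On $\{P\le0\}$ we have $Q\ge\frac1{4d}$, so $c>0$ there for small $\rho$. Thus $c\ge0$, and $E\to0$ because $c\to Q$ in $C^1(S)$.

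**Upper bound for $D$.** Extend $f$ to $B$ as a $0$-homogeneous function, so that $\frac12-\Delta z=f$. Let $v=z-h$. On the cone over $U$ we have $fv=-h/2\le0$, and elsewhere $|f|\le\sigma$. Expanding $D$ around $z$ and using the Poincaré inequality,
$$D=\int_B\big(2fv-|\nabla v|^2\big)\le\int_B\big(2\sigma|v|-|\nabla v|^2\big)\le C\sigma^2\le C\rho^{2(d-1)}.\tag{12}$$

**Lower bound for $E$.** Let $f_j$ be the coefficients of $f$ in an orthonormal eigenbasis of $-\Delta_S$. Only finitely many $\lambda_j$ are smaller than $2d$, and for these $|f_j|\le C\|f\|_{L^1}$. By (2),
$$(d+2)E=\sum_{\lambda_j\ne2d}\frac{f_j^2}{\lambda_j-2d}\ge\|f\|_{H^{-1}}^2-C\rho^{2(d-1)}.\tag{13}$$
We test $f$ against a cutoff $\psi$.

* If $d\ge4$, take $\psi=\min\{1,(2-t/\rho)_+\}$. Then $\|\psi\|_{H^1}^2\le C\rho^{d-3}$.
* If $d=3$, take $\psi=\min\{1,(2\log t/\log\rho-1)_+\}$. Then $\|\psi\|_{H^1}^2\le C/|\log\rho|$.

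In both cases $0\le\psi\le1$, $\psi=1$ on $\{t\le\rho\}$, and $\psi=0$ on $\{t\ge\sqrt\rho\}$. Hence, for small $\rho$,
$$\int_Sf\psi\ge\tfrac14|U|-\sigma\,|\{t\le\sqrt\rho\}|\ge\rho^{d-1}/C.$$
Since $\|f\|_{H^{-1}}\ge\int_Sf\psi\,/\,\|\psi\|_{H^1}$, (13) gives, for small $\rho$,
$$E\ge\rho^{d+1}/C\quad\text{if }d\ge4,\qquad\quad E\ge\rho^4|\log\rho|/C\quad\text{if }d=3.$$
Comparing with (12) proves the proposition. For $d\ge4$ we use $\frac{2(d-1)}{d+1}=1+\frac{d-3}{d+1}$. For $d=3$ we use that $s\mapsto s/\log(e/s)$ is increasing on $(0,1]$. ∎
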